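\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\init}{in}

\def\field{\mathbb{K}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}

\begin{document}

\title[Subalgebras generated by many general forms]{Hilbert functions of subalgebras generated by many general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

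\begin{abstract}
Boij and Conca asked for the Hilbert function of the subalgebra generated by
$u$ general forms of degree $d$ in $n$ variables. In characteristic zero we
determine it for all $d$ and all $u \geq 2^{3n+7}$, and we show that the span
of the $j$-fold products of these forms is in general position with respect
to any prescribed space of forms of degree $jd$.
\end{abstract}

\maketitle

\section{Subalgebras generated by general forms}

In this paper Problem \ref{mainprob} is solved whenever the number of forms
exceeds a bound depending only on the number of variables. The Problem was
posed by Boij and Conca \cite{BC} as the counterpart, for subalgebras, of
Fr\"oberg's Conjecture. Geometrically, it asks how many hypersurfaces of each
degree contain a general projection of a Veronese variety.

For at least four binary forms the answer is the maximal rank theorem for
rational curves, due to Hirschowitz \cite{Hir} and to Ballico and Ellia
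\cite{BE4,BEn}; see also \cite{Sch} for products of two binary forms and
\cite{Lar} for curves of any genus. In more variables we are aware only of
results for special values of the parameters, such as those in
\cite{BC,COR}.

Our theorem puts no restriction on the degrees, and it holds with the same
bound in every graded quotient of the polynomial ring. The bound is
exponential in the number $n$ of variables, so the Problem is not solved in
full. For fixed $n$ we leave out a bounded number of values of $u$, whatever
the degree is. For fixed degree and large $n$ we obtain nothing new.

Let $\field$ be a field of characteristic $0$, let $n \geq 2$ and
$S=\field[x_1,\dots,x_n]$. Take $f_1,\dots,f_u \in S_d$ and denote their span
by $V$. For $j \geq 1$ the space $V^j \subset S_{jd}$ is spanned by the
$$N=N(u,j)=\binom{u+j-1}{j}$$
products $f_{i_1}\cdots f_{i_j}$. It is the $j$-th graded piece of the algebra
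$\field[f_1,\dots,f_u]$. A property holds for \emph{general} forms if it holds
on a non-empty Zariski open subset of $S_d^{\,u}$. Clearly
\begin{equation}
\label{naive}
\dim V^j \leq \min\{N, \dim S_{jd}\}.
\end{equation}

\begin{problem}
\label{mainprob}
Find $\dim V^j$ for general $f_1,\dots,f_u \in S_d$. In particular, decide
when \eqref{naive} is an equality.
\end{problem}

Equality for large $j$ and $u>n$ forces the forms to embed $\PP^{n-1}$ in
$\PP^{u-1}$, which general forms do for $u \geq 2n$. The following example from
\cite{BC} shows that this condition is not sufficient for equality in every degree.

\begin{example}
Let $n=4$, $d=2$, $u=8$, and let $\field$ be algebraically closed. A general
$V$ is apolar to a general pencil of quadrics, which can be diagonalized. In
suitable coordinates $V$ therefore contains all $x_ix_l$ with $i \neq l$. The
two relations
$$(x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)=(x_1x_4)(x_2x_3)$$
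give $\dim V^2 \leq 34$, while $N=36$ and $\dim S_4=35$.
\end{example}

\begin{theorem}
\label{main}
Let $u \geq 2^{3n+7}$, let $d,j \geq 1$, and let $K \subset S_{jd}$ be any
linear subspace. Then for general $f_1,\dots,f_u \in S_d$ we have
$$\dim\, (V^j+K)/K = \min\{N, \dim S_{jd}/K\}.$$
\end{theorem}

\begin{corollary}
\label{maincor}
Let $R=S/I$ for a homogeneous ideal $I$, let $u \geq 2^{3n+7}$ and
$d \geq 1$. If $V \subset R_d$ is spanned by $u$ general elements then
$$\dim V^j = \min\left\{ \binom{u+j-1}{j}, \dim R_{jd} \right\}
\quad \text{for all } j \geq 1.$$
In particular, \eqref{naive} is an equality for all $j$.
\end{corollary}

\begin{remark}
Let $X \subset \PP^{n-1}$ be a closed subscheme, possibly singular or
non-reduced, such that $S_e \to H^0(\mathcal O_X(e))$ is onto for $e \geq d$.
The Corollary says that the image of $X$ in $\PP^{u-1}$ under
$u \geq 2^{3n+7}$ general forms of degree $d$ has maximal rank.
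\end{remark}

The proof has three parts. We first replace the forms by a set of monomials
in many new variables, each of which interacts with few others. Next we show
that such a set has the expected rank up to a small error. Finally we remove
the error by gluing variables in pairs.

\section{Systems of monomials}

From now on $u$ and $j \geq 2$ are fixed, and $E=\field^u$. The space
$\Sym^j E$ has dimension $N$. Since the characteristic is $0$, it is spanned
by the powers $e^j$, $e \in E$.

\begin{definition}
Let $T$ be a finite set of variables. For $y=(y_v)_{v \in T} \in E^T$ and
$F \in \field[T]_j$ let $F(y) \in \Sym^j E$ be obtained by substituting $y_v$
for $v$. The \emph{rank} of a subspace $A \subset \field[T]_j$ is
$$\rk A = \max_{y \in E^T} \dim \{F(y) : F \in A\}.$$
A \emph{system} is a set $\M$ of monomials of degree $j$ in $T$, and
$\rk \M$ is the rank of its span. We call $\M$ \emph{dependent} if
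$\rk \M < \#\M$, and \emph{non-special} if
$$\rk \M = \min\{\#\M,N\}.$$
\end{definition}

The maximum is attained for general $y$. The rank of a system is the rank of
a matrix of polynomials with integer coefficients. Hence it can also be
computed, over any field of characteristic $0$, at a tuple $y$ whose
coordinates are algebraically independent over $\Q$.

\begin{lemma}
\label{initial}
Let $A \subset \field[T]_j$ be a subspace and let $g$ be an invertible linear
change of the variables $T$. Fix a monomial order, and let $\init(A)$ be the
span of the leading monomials of the elements of $A$. Then
$$\rk gA = \rk A \geq \rk \init(A).$$
\end{lemma}

\begin{proof}
The change $g$ induces a bijection of $E^T$, which gives the equality. The
space $\init(A)$ is a limit, in the Grassmannian, of images of $A$ under
diagonal changes of variables. For fixed $y$ the dimension of
$\{F(y) : F \in A\}$ is lower semicontinuous in $A$, which gives the
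inequality.
\end{proof}

\begin{definition}
Two variables are \emph{neighbours} in a system $\M$ if some monomial of $\M$
contains both. In particular, a variable occurring in $\M$ is its own
neighbour. For positive integers $k$, $D$, $b$ we say that $\M$ has
\emph{type $(k,D,b)$} if
\begin{itemize}
\item every monomial of $\M$ contains at most $k$ distinct variables,
\item every variable has at most $D$ neighbours,
\item every variable occurs in at most $b$ monomials of $\M$.
\end{itemize}
\end{definition}

Every subset of a system of type $(k,D,b)$ has that type as well.

\begin{example}
Let $j=2$ and $u \geq 2$. The system $\{v_1^2,\dots,v_r^2\}$ has type
$(1,1,1)$ and is non-special. The system $\{v_0v_1,\dots,v_0v_{u+1}\}$ has
rank $u$, so it is special. Thus the number of neighbours has to be bounded in
terms of $u$.
\end{example}

\section{From forms to systems of monomials}

We encode a monomial $x_1^{e_1}\cdots x_n^{e_n}$ of degree $d$ by the partial
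sums $a_i=e_1+\dots+e_i$, $i<n$, and denote it by $x^a$. The monomials of
$S_d$ then correspond to
$$P_d=\{a \in \Z^{n-1} : 0 \leq a_1 \leq \dots \leq a_{n-1} \leq d\},$$
and their multiplication corresponds to addition. The next definition is the
sorted factorization known from the theory of Gr\"obner bases of Veronese
rings (see \cite[Chapter 14]{Stu}).

\begin{definition}
Take one variable $v_a$ for each $a \in P_d$. For $w \in P_{jd}$ and
$t=0,\dots,j-1$ define $w^{(t)} \in P_d$ and the monomial $M_w$ by
$$w^{(t)}_i=\left\lfloor \frac{w_i+t}{j} \right\rfloor, \qquad
M_w = v_{w^{(0)}} v_{w^{(1)}} \cdots v_{w^{(j-1)}}.$$
\end{definition}

We have $w^{(0)}+\dots+w^{(j-1)}=w$, so the monomials $M_w$ are pairwise
distinct.

\begin{example}
For $n=2$ and $w=jq+r$, $0 \leq r < j$, we get $M_w=v_q^{j-r}v_{q+1}^r$. This
is the degeneration of a rational curve of degree $d$ to a chain of $d$ lines.
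\end{example}

\begin{lemma}
\label{type}
The system $\{M_w : w \in P_{jd}\}$ has type $(\min\{n,j\},2^n,j^n)$.
\end{lemma}

\begin{proof}
Coordinatewise we have
$$w^{(0)} \leq w^{(1)} \leq \dots \leq w^{(j-1)} \leq w^{(0)}+(1,\dots,1).$$
Hence at most $\min\{n,j\}$ of these vectors are distinct. It also follows
that every neighbour of $v_a$ has the form $v_{a \pm \eta}$ with
$\eta \in \{0,1\}^{n-1}$. Finally, for given $a$ and $t$ the equation
$w^{(t)}=a$ has at most $j^{n-1}$ solutions $w$, and there are $j$ values of
$t$.
\end{proof}

\begin{lemma}
\label{weight}
For $a \in P_d$ put
$$\omega(a)=\sum_{i} a_i^2+\sum_{i<l}(a_i-a_l)^2.$$
Let $w \in P_{jd}$. Among all unordered decompositions of $w$ into $j$ elements
of $P_d$, the decomposition $w=w^{(0)}+\dots+w^{(j-1)}$ is the only one for
which the sum of the values of $\omega$ is minimal.
\end{lemma}

\begin{proof}
The sum of squares of $j$ integers with a given sum is minimal exactly when
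any two of them differ by at most $1$. This is the case for the numbers
$w_i^{(t)}$, $t=0,\dots,j-1$. It is also the case for the numbers
$w_i^{(t)}-w_l^{(t)}$, since each of them differs from $(w_i-w_l)/j$ by less
than $1$. So our decomposition minimizes the contribution of every term of
$\omega$, and any other minimal decomposition must do the same.

Let $a$, $a'$ be two parts of a minimal decomposition. By the above, the
entries of $a-a'$ lie in $\{-1,0,1\}$, and $1$ and $-1$ cannot both occur. Thus
the parts can be listed in coordinatewise non-decreasing order. Their $i$-th
coordinates then form a non-decreasing sequence with sum $w_i$, whose terms
differ by at most $1$. There is only one such sequence.
\end{proof}

\begin{proposition}
\label{reduction}
Let $K \subset S_{jd}$ be a subspace. There exists a system
$\M \subset \{M_w : w \in P_{jd}\}$ with $\#\M=\dim S_{jd}/K$ such that
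$$\dim\, (V^j+K)/K \geq \rk \M$$
for general $f_1,\dots,f_u \in S_d$.
\end{proposition}

\begin{proof}
The general value of the left hand side is its maximal value. As a function of
$K$ it is invariant under rescaling of $x_1,\dots,x_n$, and it is lower
semicontinuous on the Grassmannian. Passing to an initial space we may
therefore assume that $K$ is spanned by monomials. Put
$$\M=\{M_w : x^w \notin K\}.$$

Let $e_1,\dots,e_u$ be the standard basis of $E$. For $y \in E^{P_d}$ and
$\varepsilon \in \field \setminus \{0\}$ define $f_1,\dots,f_u$ by
$$\Phi=\sum_{i=1}^{u} e_i \otimes f_i
=\sum_{a \in P_d} \varepsilon^{\omega(a)} y_a \otimes x^a \in \Sym E \otimes S.$$
Write $\Phi^j=\sum_w \Phi_w \otimes x^w$. The coefficients of $\Phi^j$ with
respect to the monomial basis of $\Sym^j E$ are non-zero multiples of the
products $f_{i_1}\cdots f_{i_j}$. Computing in two ways the rank of the image
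of $\Phi^j$ in $\Sym^j E \otimes (S_{jd}/K)$ we get
$$\dim\, (V^j+K)/K = \dim \langle \Phi_w : x^w \notin K \rangle.$$
By Lemma \ref{weight}, after dividing $\Phi_w$ by a power of $\varepsilon$ and
by a multinomial coefficient we obtain a polynomial in $\varepsilon$ with
constant term $M_w(y)$. So for general $y$ and $\varepsilon$ the last dimension
is at least $\rk \M$.
\end{proof}

\section{Rank of dependent systems}

The next Proposition says that a dependent system spans almost all of
$\Sym^j E$. It is related to the stationarity arguments of \AA dlandsvik
\cite{Adl}, Nenashev \cite{Nen}, and Taveira Blomenhofer and Casarotti
\cite{TBC}, which concern sums of independently moving subspaces. Our monomials
share variables, so they do not move independently. We will instead replace
variables by new copies, in a way that creates only few new monomials.

\begin{proposition}
\label{almost}
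Let $\M$ be a system of type $(k,D,b)$, and let $u \geq kD$. Then
$$\rk \M \geq \min\{\#\M,\, N-kb^2\}.$$
\end{proposition}

\begin{proof}
We may assume that $\M$ is dependent. Choose a minimal dependent subset
$\C \subset \M$ and a monomial $M_0 \in \C$. Let $\sigma$ be the set of
variables of $M_0$, and let $\B$ consist of those monomials of $\C$ which
contain a variable from $\sigma$. Let $Z$ be the set of variables occurring in
$\B$, and put $O=T \setminus Z$. We have
$$\#\B \leq kb, \qquad \#Z \leq kD \leq u.$$

For a tuple $y$ with algebraically independent coordinates there is exactly one
relation
\begin{equation}
\label{relation}
\sum_{M \in \C} c_M(y) M(y)=0, \qquad c_{M_0}(y)=1.
\end{equation}
The $c_M$ are rational functions over $\Q$. Put $c(y)=(c_M(y))_{M \in \B}$.

Take vectors $y_v$ for $v \in Z$, and $y_{v,i}$ for $v \in O$ and
$i \in \N=\{0,1,\dots\}$, all of whose coordinates are independent
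indeterminates. Let $\Omega$ be the field which these generate over $\Q$. For
$\beta \in \N^O$ let $y^\beta$ be the tuple assigning $y_v$ to $v \in Z$ and
$y_{v,\beta_v}$ to $v \in O$. Let $H \subset \Omega^{\B}$ be the
$\Omega$-span of all the vectors $c(y^\beta)$.

{\bf Step 1. The space $H$ contains the unit vector corresponding to $M_0$.}
Finitely many of the $c(y^\beta)$ span $H$. So there is $i_0$ such that $H$ is
defined over the subfield $\Omega_0$ generated by the coordinates of the $y_v$,
$v \in Z$, and of the $y_{v,i}$, $i<i_0$. Let
$\lambda=(\lambda_M)_{M \in \B}$ be a linear form over $\Omega_0$ vanishing on
$H$. It suffices to show that $\lambda_{M_0}=0$.

Put $y_Z=(y_v)_{v \in Z}$ and $p=(y_{v,i_0})_{v \in O}$. We have
$\lambda(c(y_Z,p))=0$, and the coordinates of $p$ are algebraically independent
over $\Omega_0$. Hence $\lambda(c(y_Z,gp))=0$ for every
$g \in \mathrm{GL}_u(\Omega_0)$, because $gp$ is another tuple with this
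property.

The vectors $y_v$, $v \in Z$, are linearly independent. So for every
$t \in (\Q \setminus \{0\})^Z$ we can choose $g$ with $gy_v=t_vy_v$ for all
$v \in Z$. Apply $g$ to the relation \eqref{relation} at $(y_Z,p)$. The result
is a relation among the vectors $M(y_Z,gp)$, and by uniqueness
$$c_M(y_Z,gp)=\frac{M(t)}{M_0(t)}\, c_M(y_Z,p) \quad \text{for } M \in \B.$$
Therefore
$$\sum_{M \in \B} \lambda_M\, c_M(y_Z,p)\, M(t)=0 \quad \text{for all } t.$$
The elements of $\B$ are distinct monomials in the variables $Z$, so every
coefficient of this polynomial in $t$ vanishes. In particular
$\lambda_{M_0}=0$.

{\bf Step 2. A basis of $H$.}
Order $\N^O$ lexicographically; this is a well-order compatible with addition.
Let $\Lambda$ be the set of those $\beta$ for which $c(y^\beta)$ is not a
linear combination of the $c(y^\gamma)$, $\gamma<\beta$. The vectors
$c(y^\beta)$, $\beta \in \Lambda$, form a basis of $H$. Thus
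$\#\Lambda \leq kb$.

Fix $v \in O$ and let $\delta_v \in \N^O$ be the corresponding unit vector. The
endomorphism of the field $\Omega$ which sends each $y_{v,i}$ to $y_{v,i+1}$,
and fixes the other indeterminates, maps $c(y^\gamma)$ to
$c(y^{\gamma+\delta_v})$ for all $\gamma$. Applying it to a linear relation we
see that $\beta \notin \Lambda$ implies $\beta+\delta_v \notin \Lambda$. In
other words, $\Lambda$ is closed under decreasing coordinates.

{\bf Step 3. Counting.}
Let $L \subset \Sym^j \Omega^u$ be spanned by the vectors
$$M(y^\beta), \qquad M \in \C \setminus \B, \quad \beta \in \Lambda.$$
For $M \in \B$ the vector $M(y^\beta)$ does not depend on $\beta$. By Steps 1
and 2, a suitable combination of the relations \eqref{relation} at the tuples
$y^\beta$, $\beta \in \Lambda$, shows that $M_0(y_Z) \in L$.

No monomial of $\C \setminus \B$ contains a variable from $\sigma$. Hence $L$
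is defined over the subfield $\Omega_1$ generated by all the indeterminates
except the coordinates of $y_v$, $v \in \sigma$. Let $\mu$ be a linear form
over $\Omega_1$ vanishing on $L$. Then $\mu(M_0(y_Z))=0$ is a polynomial
identity in the vectors $y_v$, $v \in \sigma$. Substituting the same
$e \in \Q^u$ for all of them we get $\mu(e^j)=0$. This holds for every $e$, so
$\mu=0$. Consequently $\dim L=N$.

The vector $M(y^\beta)$ does not change if we replace $\beta_v$ by $0$ for
every $v$ not occurring in $M$, and by Step 2 the new $\beta$ still lies in
$\Lambda$. So $L$ is spanned by those $M(y^\beta)$, $\beta \in \Lambda$, for
which $M$ contains every $v$ with $\beta_v>0$. The vectors with $\beta=0$ span
a space of dimension at most $\rk \M$, and each $\beta \neq 0$ contributes at
most $b$ vectors. We conclude that
$$N \leq \rk \M + b \cdot \#\Lambda \leq \rk \M+kb^2. \qedhere$$
\end{proof}

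\section{Non-speciality by gluing}

When the values of two variables come together, the span of their $j$-th powers
tends to $\langle y^j, y^{j-1}q \rangle$, where the direction $q \in E$ can be
chosen freely. This is the embedded point that Hartshorne and Hirschowitz
\cite{HH} obtain from two colliding lines. We will create many such free
vectors and choose them by the following form of Rado's theorem on independent
transversals \cite{Rado,Per}.

\begin{theorem}
\label{rado}
Let $A,U_1,\dots,U_z$ be subspaces of a finite dimensional vector space. The
maximum of $\dim (A+\langle p_1,\dots,p_z \rangle)$ over all choices of
$p_i \in U_i$ is equal to
$$\min_{J \subset \{1,\dots,z\}}
\Big( \dim \Big( A+\sum_{i \in J} U_i \Big) + z - \#J \Big).$$
\end{theorem}

A system need not contain any powers of variables, so we have to produce them
first.

\begin{lemma}
\label{powers}
Let $\M$ be a system of type $(k,D,b)$ with $\#\M \geq skD^2b$. There exist a
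system $\M^{\star}$ of type $(2k,kD,kb)$ and variables $v_1,\dots,v_s$ such that
\begin{itemize}
\item $\#\M^{\star}=\#\M$ and $\rk \M \geq \rk \M^{\star}$,
\item $v_1^j,\dots,v_s^j \in \M^{\star}$,
\item the sets of neighbours of $v_1,\dots,v_s$ in $\M^{\star}$ are pairwise
disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
For $M \in \M$ let $Z(M)$ be the set of all neighbours of the variables of $M$,
so that $\#Z(M) \leq kD$. If $Z(M')$ meets $Z(M)$ then $M'$ contains a
neighbour of a variable from $Z(M)$. For given $M$ this happens for at most
$kD^2b$ monomials $M'$. Choosing one monomial at a time we find
$M_1,\dots,M_s \in \M$ such that the sets $Z(M_i)$ are pairwise disjoint.

Let $\sigma_i$ be the set of variables of $M_i$, and pick $v_i \in \sigma_i$.
Let $g$ send $v$ to $v+v_i$ for $v \in \sigma_i \setminus \{v_i\}$,
$i=1,\dots,s$, and let it fix the remaining variables. Take a lexicographic
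order in which $v_i$ is the largest variable of $\sigma_i$ for each $i$. Let
$A$ be the span of $\M$ and let $\M^{\star}$ be the monomial basis of
$\init(gA)$. The first property follows from Lemma \ref{initial}. The second
holds because $v_i^j$ is the leading monomial of $gM_i$.

Grade $\field[T]$ by the total degrees in $\sigma_1,\dots,\sigma_s$, together
with the exponent of each of the other variables. The space $A$ is graded and
$g$ preserves the grading. So there is a bijection $M \mapsto M^{\star}$ from
$\M$ to $\M^{\star}$ preserving the multidegree. A monomial $M \in \M$ meets at
most one $\sigma_i$. If it meets none then $M^{\star}=M$. If it meets
$\sigma_i$ then $M^{\star}$ differs from $M$ only in the exponents of variables
from $\sigma_i$, so it has at most $2k$ variables, all in $Z(M_i)$.

It follows that a variable from $\sigma_i$ occurs in at most $kb$ monomials of
$\M^{\star}$, and that its neighbours lie in $Z(M_i)$. This gives the third
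property. A variable outside $\sigma_1 \cup \dots \cup \sigma_s$ occurs in at
most $b$ monomials of $\M^{\star}$. It can gain neighbours only from a set
$\sigma_i$ in which it already had one, and there is at most one such $i$. So
it has at most $D+k-1 \leq kD$ neighbours.
\end{proof}

\begin{theorem}
\label{nonspecial}
Let $\M$ be a system of type $(k,D,b)$. If
$$u \geq 6k^2D \quad \text{and} \quad N \geq 144k^5D^2b^4$$
then $\M$ is non-special.
\end{theorem}

\begin{proof}
By removing monomials, or by adding $j$-th powers of new variables, we may
assume that $\#\M=N$. We have to show that $\rk \M=N$. Put
$$h=18k^3b^2, \qquad z=4kbh.$$
Then $N \geq 2z \cdot kD^2b$, so Lemma \ref{powers} applies with $s=2z$. It
gives a system $\M^{\star}$ and variables $v_1,\dots,v_{2z}$.

Remove $v_{z+1}^j,\dots,v_{2z}^j$ from $\M^{\star}$, and in the remaining
monomials replace $v_{z+i}$ by $v_i$ for $i=1,\dots,z$. Call the resulting
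system $\M'$. No two of the remaining monomials become equal. Indeed, each
contains at most one of $v_1,\dots,v_{2z}$. If two of them had the same image
then, for some $i$, one would contain $v_i$ and the other $v_{z+i}$. These
variables have no common neighbour, so the monomials would be $v_i^j$ and
$v_{z+i}^j$, and the latter has been removed. Thus $\#\M'=N-z$.

Give the variables other than $v_{z+1},\dots,v_{2z}$ general values $y$, and
write $y_i$ for the value of $v_i$. Put
$$A=\langle M(y) : M \in \M' \rangle, \qquad U_i=y_i^{j-1}E.$$
For $q_1,\dots,q_z \in E$ give $v_{z+i}$ the value $y_i+\varepsilon q_i$. For
$\varepsilon \neq 0$ the span of the values of $\M^{\star}$ contains the
vectors
$$\frac{(y_i+\varepsilon q_i)^j-y_i^j}{j\varepsilon},$$
which are polynomials in $\varepsilon$ with constant terms $y_i^{j-1}q_i$. By
semicontinuity at $\varepsilon=0$,
$$\rk \M \geq \rk \M^{\star} \geq
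\dim \big( A+\langle y_1^{j-1}q_1,\dots,y_z^{j-1}q_z \rangle \big).$$
In view of Theorem \ref{rado} it remains to prove that
$\dim (A+\sum_{i \in J}U_i) \geq N-z+\#J$ for every
$J \subset \{1,\dots,z\}$.

Take new variables $\xi_i$, $\xi_i'$ and put
$$\M_J=\M' \cup \{v_i^{j-1}\xi_i,\; v_i^{j-1}\xi_i' : i \in J\}.$$
This system has $N-z+2\#J$ elements. Since $y$ is general, we have
$\dim (A+\sum_{i \in J}U_i) \geq \rk \M_J$. So it is enough to show that
\begin{equation}
\label{hall}
\rk \M_J \geq N-z+\#J.
\end{equation}

In $\M_J$ each $v_i$ has at most $2kD+1$ neighbours and occurs in at most
$2kb+1$ monomials. For the other old variables these numbers are no larger than
in $\M^{\star}$. Hence $\M_J$ has type $(2k,3kD,3kb)$. As
$u \geq 2k \cdot 3kD$ and $2k(3kb)^2=h$, Proposition \ref{almost} gives
\begin{equation}
\label{sub}
\rk \mathcal N \geq \min\{\#\mathcal N, N-h\}
\quad \text{for every } \mathcal N \subset \M_J.
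\end{equation}

{\bf Case $\#J \leq z-h$.} Both $\#\M_J$ and $N-h$ are at least $N-z+\#J$, so
\eqref{hall} follows from \eqref{sub}.

{\bf Case $\#J > z-h$.} Let $\mathcal N$ consist of the monomials of $\M_J$
containing none of $v_1,\dots,v_h$. Then
$$\#\mathcal N \geq N+z-2h-3kbh \geq N-h,$$
so $\rk \mathcal N \geq N-h$ by \eqref{sub}. The powers $v_1^j,\dots,v_h^j$
belong to $\M_J$, and their variables do not occur in $\mathcal N$. Since the
$j$-th powers span $\Sym^j E$, adding these monomials one by one raises the
rank each time, until it reaches $N$. Hence $\rk \M_J=N$, which implies
\eqref{hall}.
\end{proof}

\section{Final estimates}

\begin{proof}[Proof of Theorem \ref{main}]
The case $j=1$ is obvious, so let $j \geq 2$. Put $k=\min\{n,j\}$, $D=2^n$ and
$b=j^n$. By Proposition \ref{reduction} and Lemma \ref{type} we only need to
verify the two inequalities in Theorem \ref{nonspecial}. The first one holds
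because $6n^22^n \leq 2^{3n+7}$. The second one follows from
\begin{equation}
\label{estimate}
N(u,j) \geq 144 \cdot 4^n j^{4n+5},
\end{equation}
which we prove by induction on $j$. For $j=2$ we have
$$N(u,2) \geq \frac{u^2}{2} \geq 8192 \cdot 2^{6n} > 4608 \cdot 2^{6n}
= 144 \cdot 4^n \cdot 2^{4n+5}.$$
For the induction step note that $u-1 \geq 3 \cdot (3/2)^{4n+5}$. Hence, for
$j \geq 2$,
$$\frac{N(u,j+1)}{N(u,j)} = 1+\frac{u-1}{j+1} \geq 1+\frac{2(u-1)}{3j}
\geq 1+\frac{2}{j}\Big(\frac{3}{2}\Big)^{4n+5}
\geq \Big(1+\frac{1}{j}\Big)^{4n+5}.$$
The last inequality uses the convexity of $(1+x)^{4n+5}$ on $[0,1/2]$. This
proves \eqref{estimate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For a single $j$ the statement is Theorem \ref{main} with $K=I_{jd}$. We must
find one open set which works for all $j$. Since $u>n$, there is $j_0 \geq 1$
such that $N(u,j) \geq \dim R_{jd}$ for all $j \geq j_0$. Choose the forms so
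that the formula holds for the finitely many $j<2j_0$. Then $V^j=R_{jd}$ for
$j_0 \leq j<2j_0$. Every larger $j$ is a sum of integers from this interval,
and $R$ is generated in degree one. Hence $V^j=R_{jd}$ for all $j \geq j_0$.
\end{proof}

\end{document}
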